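\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem]{observation}
\declaretheorem[numberlike=theorem]{definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\title{$k$-Dominating Set in Sparse and Dense Graphs\\ without Assuming $\omega=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fischer, K\"unnemann and Redzic (SODA 2024) proved that, under the $k$-OV Hypothesis,
$k$-Dominating Set requires time $mn^{k-2-o(1)}$ on graphs with $n$ vertices and $m$ edges,
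for every $k\ge3$. Their algorithm matches this bound if $k$ is large or if $\omega=2$. With
the matrix multiplication bounds of 2026 it does so for $k\ge5$, but it leaves a polynomial
gap for $k=4$ in sparse graphs and for $k=3$ at every density. We give the following
unconditional, deterministic algorithms.
\begin{itemize}
\item For every $k\ge4$ and every $m$, we reach the conditionally optimal time $mn^{k-2+o(1)}$.
\item For $k=3$, we reach the conditionally optimal time $mn^{1+o(1)}$ whenever $m\le n^{5/3}$,
and time $\bigO(n^{3.08})$ on all graphs. The latter improves on the algorithm of Eisenbrand and
Grandoni, whose best known running time is $n^{3.125+o(1)}$.
\item For $k=2$, we derandomize the known $m^{\omega/2+o(1)}$ bound.
\end{itemize}
Our main tool is an algorithm for all triple inner products among three sets of vectors. It
uses an identity from two-server private information retrieval to split the result into two
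summands, each of which is cheap when the three inputs are multiplied in a suitable order.
\end{abstract}

\section{Introduction}

Many running times in fine-grained complexity are known to be optimal only if the matrix
multiplication exponent $\omega$ equals $2$. Such a result identifies a target, but gives no
algorithm that meets it. It also leaves open whether the problem needs the full matrix product
to which it was reduced.

A prominent example is \emph{$k$-Dominating Set}: given an undirected graph $G=(V,E)$ with $n$
vertices and $m$ edges, decide whether the closed neighborhoods of some $k$ vertices cover $V$.
Eisenbrand and Grandoni~\cite{EG04} reduced this problem to one rectangular matrix product,
which gives time $n^{k+o(1)}$ for large $k$. P\u{a}tra\c{s}cu and Williams~\cite{PW10} gave a
matching conditional lower bound. Fischer, K\"unnemann and Redzic~\cite{FKR24} then determined
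the dependence on $m$. For $m=\Theta(n^\gamma)$ with $1\le\gamma\le2$, they showed that
\begin{itemize}
\item for $k\ge3$, time $\bigO(mn^{k-2-\epsilon})$ is impossible under the $k$-Orthogonal Vectors
($k$-OV) Hypothesis;\footnote{Such bounds are often stated under the Strong Exponential Time
Hypothesis, whose refutation has recently been announced; see the account
in~\cite[Section~1.3]{RkW26}. The lower bound of~\cite{FKR24} needs only the $k$-OV Hypothesis,
which to our knowledge is still open. Our algorithms use no hypothesis.}
\item a \emph{baseline} algorithm runs in time
$n^{\omega+o(1)}+n^{\omega(\lceil\frac{k-1}{2}\rceil,\,1,\,\lfloor\frac{k-1}{2}\rfloor+\gamma-1)+o(1)}$;
\item for $k=2$, a randomized algorithm runs in time $m^{\omega/2+o(1)}$.
\end{itemize}
Here $\omega(a,t,b)$ is the exponent of multiplying an $n^a\times n^t$ matrix by an
$n^t\times n^b$ matrix. If $\omega=2$, these results give the tight bound $mn^{k-2\pm o(1)}$
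for all $k\ge2$. In this paper we study how much of this bound can be attained unconditionally.

\subsection{Tight Bounds without \texorpdfstring{\boldmath$\omega=2$}{omega=2}}

The recent bound $\omega\le9/4$~\cite{Ope26} and its rectangular extension~\cite{Uzn26,ABZ26}
make the baseline optimal for $k\ge5$. For $k\in\{3,4\}$ a polynomial overhead remains, and it
is largest in the sparsest graphs; see Table~\ref{tab:results}.

\begin{center}
\emph{Question 1: Can the time $mn^{k-2+o(1)}$ be achieved for small $k$?}
\end{center}

Our first result closes the gap for $k=4$ at every density.

\begin{restatable}[$k$-Dominating Set for $k\ge4$]{theorem}{thmfour}\label{thm:four}
For every fixed $k\ge4$, $k$-Dominating Set can be solved deterministically in time
$mn^{k-2+o(1)}$.
\end{restatable}

The proof extends the Bloom-filter hashing that~\cite{FKR24} introduced for $k=2$ to all $k$,
and makes it deterministic. The same construction removes the randomness from their main
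algorithmic result.

\begin{restatable}[Deterministic $2$-Dominating Set]{theorem}{thmtwo}\label{thm:two}
On graphs with $m=\Theta(n^\gamma)$ edges, $1\le\gamma\le2$, $2$-Dominating Set can be solved
deterministically in time $n^{\omega(1,\gamma-1,\gamma-1)+o(1)}$. This is at most
$m^{\omega/2+o(1)}$, and at most $mn^{(\gamma-1)^2/4+o(1)}$.
\end{restatable}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Bounds stated in \cite{FKR24} & This paper (deterministic)\\
\midrule
$k=2$ & $m^{9/8}$, randomized & $m\cdot n^{(\gamma-1)^2/4}\le m^{9/8}$\\
$k=3$, $\gamma\le5/3$ & $mn\cdot n^{1/(4\gamma)}$ & $mn$ \quad(tight)\\
$k=3$, $\gamma>5/3$ & $mn\cdot n^{1/(4\gamma)}$ & $mn\cdot n^{0.24(\gamma-5/3)}$\\
$k=3$, $\gamma=2$ & $n^{3.125}$ & $n^{3.08}$\\
$k=4$ & $mn^2\cdot n^{(2-\gamma)^2/(8\gamma)}$ & $mn^2$ \quad(tight)\\
$k\ge5$ & $mn^{k-2}$ \quad(tight) & $mn^{k-2}$ \quad(tight)\\
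\bottomrule
\end{tabular}
\caption{Running times for $m=\Theta(n^\gamma)$, up to factors $n^{o(1)}$. Both columns use the
current matrix multiplication bounds (Theorem~\ref{thm:mm}). Tightness is under the $k$-OV
Hypothesis.}
\label{tab:results}
\end{table}

\subsection{Beyond One Matrix Product: 3-Dominating Set}

Hashing gains nothing in dense graphs. There, the best algorithm for $3$-Dominating Set that we
know of is still that of Eisenbrand and Grandoni. It multiplies an $n^2\times n$ matrix by an
$n\times n$ matrix, and the current bound for this is $\omega(2,1,1)\le25/8$. However, the large
matrix is far from generic, since its rows are the pairwise entrywise products of only $n$
vectors.

\begin{center}
\emph{Question 2: Can this structure be exploited?}
\end{center}

We show that it can, even for the underlying algebraic problem.

\begin{restatable}[Triple Products]{theorem}{thmtriple}\label{thm:triple}
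Given $n\times n$ matrices $X,Y,Z$ with $\bigO(\log n)$-bit integer entries, all $n^3$ numbers
$\sum_w X[x,w]\,Y[y,w]\,Z[z,w]$ can be computed deterministically in time $\bigO(n^{3.08})$.
\end{restatable}

A rectangular version of this algorithm, combined with the hashing, gives our main result. It
improves on the baseline by a polynomial factor at every density, and it matches the lower
bound of~\cite{FKR24} for all $m\le n^{5/3}$.

\begin{restatable}[$3$-Dominating Set]{theorem}{thmthree}\label{thm:three}
$3$-Dominating Set can be solved deterministically in time
$(mn+m^{1.24}n^{0.6})\cdot n^{o(1)}$, which is $mn^{1+o(1)}$ for $m\le n^{5/3}$. On all graphs,
the algorithm runs in time $\bigO(n^{3.08})$.
\end{restatable}

\paragraph{What Remains Open.}
The ideal statement is time $mn^{k-2+o(1)}$ for all $k\ge2$ and all $m$. We fall short of it for
$k=3$ with $\gamma>5/3$, by a factor of at most $n^{0.08}$, and for $k=2$ with $\gamma>1$, by a
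factor of at most $n^{1/8}$. The reduction behind the lower bound of~\cite{FKR24} works unchanged
for vectors of dimension $m/n$, since the vertices representing the coordinates then contribute
$\bigO(m)$ edges. Hence the ideal statement would solve $2$-OV and $3$-OV for $n$ vectors of
dimension $n$ in time $n^{2+o(1)}$ and $n^{3+o(1)}$, respectively.

\paragraph{Related Work.}
The study begun in~\cite{FKR24} has been continued for multiple domination~\cite{KR24},
dominating patterns~\cite{KR24,DKR25} and partial domination~\cite{FKR26}. The randomized
technique for $k=2$ is reused in~\cite{KR24,DKR25}. The recent refutations of the Hyperclique
Hypothesis~\cite{Fis26,ALPPW26,CIMY26} and the subsequent work~\cite{RkW26} are related to a more
general product, in which each of the three inputs has three indices. For this product
\cite{ALPPW26} obtains time $\bigO(n^{4-\epsilon})$. Evaluating tensor networks beyond a single
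contraction order also comes up in work on the recent subexponential-time algorithm for
$3$-SAT; see~\cite{Maj26}. Our proofs do not use these results.

\subsection{Technical Overview}

\paragraph{Deterministic Dimension Reduction.}
As in~\cite{FKR24}, some vertex of a solution has degree $\Omega(n)$, and there are only
$\bigO(m/n)$ candidates for it. If the second-largest degree in the solution is about $d$, there
are $\bigO(m/d)$ candidates for the second vertex. Moreover, all vertices but the first have at
most $d$ neighbors, so the $n$ vertices to be dominated can be hashed into $\tOh(d)$ buckets.
The worst case turns out to be $d\approx m/n$. In effect, the inner dimension of the baseline
drops from $n$ to $m/n$.

We find the hash functions by conditional expectations, one bit at a time. They must separate
each neighborhood from each vertex outside it. These are about $n^2$ constraints, which is too
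many for $k=2$. In that case we place the vertices at the leaves of a binary tree. We then only
separate the subtree spanned by a neighborhood from its boundary, which leaves $\tOh(m)$
constraints.

\paragraph{Multiplying in Two Orders.}
Consider Theorem~\ref{thm:triple}. We first replace the summation index $w$ by three indices
$i,j,p$, each with about $\sqrt n$ values, so that each input depends on two of them. We view
part of the row index of $X$ as a point $\xi\in\F_2^N$, and assign a vector $g_p\in\F_2^N$ to
each $p$. Ignoring signs and the other row indices, the task becomes to compute
\[
\sum_{i,j,p}X'(\xi+g_p;i,j)\;Y'(i,p)\;Z'(j,p)\qquad\text{for all }\xi.
\]
Next we encode $Z'(j,\cdot)$ as a function on $\F_2^N$. For every $\xi$, the entry $Z'(j,p)$ is
a signed sum of values of this function in two small Hamming balls, one around $\xi$ and one
around $\xi+g_p$. This splits the sum in two.

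In the first part, the positions read from the encoding do not depend on $p$. We can thus
combine $X$ with $Y$, sum over $i$ and $p$, and multiply by $Z$ last. In the second part, the
positions move with $\xi+g_p$, just as the argument of $X'$ does. We can thus combine $X$ with
$Z$ and multiply by $Y$ last, and the sum over $p$ is a convolution. In both parts, the last
matrix product has inner dimension $\sqrt n$ times the size of a ball. This is less than
$n^{0.84}$.

The encoding is taken from two-server private information retrieval. It is a form of the
finite-difference scheme of Henzinger and Ragavan~\cite{HR26}, which builds on~\cite{BIM00};
see also~\cite{WY07}. The idea of gaining from a sum of two multiplication orders was suggested
by Hrube\v{s}'s subquadratic sum-of-squares identities~\cite{Hru24}. The passage from one index
to three is the construction of Ruzsa and Szemer\'edi~\cite{RS78}.

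\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $N[v]$ for the closed neighborhood of $v$. Logarithms are to
base~$2$, $k$ is a constant, and $\tOh$ hides factors polylogarithmic in $n$. We work on a word
RAM with $\bigO(\log n)$-bit words. As usual for matrix multiplication, time $T\cdot n^{o(1)}$
means time $\bigO(Tn^\epsilon)$ for every fixed $\epsilon>0$.

We assume $n\ge2k$. We also assume $m\ge n-k$, since otherwise there is no dominating set of
size $k$. Throughout, let
\[
h=\frac1n\sum_{v\in V}|N[v]|=\frac{2m+n}{n},\qquad \eta=\log_n h\in[0,1],
\]
so that $m=\Theta(hn)=\Theta(n^{1+\eta})$. A tuple $(v_1,\dots,v_k)$ is \emph{dominating} if
$N[v_1]\cup\dots\cup N[v_k]=V$. We allow repetitions, because a smaller dominating set can be
extended to one of size $k$.

\begin{definition}[$k$-Fold Product]
The \emph{$k$-fold product} of matrices $A_1,\dots,A_k$ with a common set of columns is the array
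$P[v_1,\dots,v_k]=\sum_w\prod_{i=1}^kA_i[v_i,w]$. For $k=3$ we call it the \emph{triple product}.
\end{definition}

The $k$-OV problem asks whether the $k$-fold product of given $0$-$1$ matrices has a zero entry.
The $k$-OV Hypothesis states that this takes time $n^{k-o(1)}$ for matrices with $n$ rows and
$\log^2n$ columns.

\paragraph{Matrix Multiplication.}
We take $\omega(a,t,b)$ over $\mathbb Q$, and $\omega=\omega(1,1,1)$. This function is symmetric,
monotone and convex~\cite{LR83}. It is at least the sum of any two of its arguments, and raising
one argument by $e$ raises it by at most $e$. After clearing denominators, the recursive bilinear
algorithms multiply matrices of $\bigO(\log n)$-bit integers deterministically in time
$n^{\omega(a,t,b)+o(1)}$. The exponents $a,t,b$ may depend on the input as long as they are
bounded: for each $\epsilon$, round them up to a finite grid.

\begin{theorem}[{\cite[Theorem~1.1]{Uzn26}}, extending~\cite{Ope26}; see also~\cite{ABZ26}]
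\label{thm:mm}
Let $a,b>0$ and $0\le t\le\min\{a,b\}$. If $t\le\frac{ab}{a+b}$, then $\omega(a,t,b)=a+b$.
Otherwise,
\[
\omega(a,t,b)\le\frac{a+b+t}{2}+\frac14\Big(\frac{ab}{t}+\frac{at}{b}+\frac{bt}{a}\Big)
=a+b+\frac{\big(t(a+b)-ab\big)^2}{4abt}.
\]
\end{theorem}

\begin{observation}\label{obs:shift}
If $0\le e\le a-t$, then $\omega(a-e,t+e,b)\le\omega(a,t,b)$.
\end{observation}
\begin{proof}
The point $(a-e,t+e,b)$ lies on the segment from $(a,t,b)$ to $(t,a,b)$. Apply convexity and
symmetry.
\end{proof}

\section{Deterministic Algorithms for \texorpdfstring{\boldmath$k$}{k}-Dominating Set}

In this section we reduce $k$-Dominating Set to $k$-fold products with few columns.
Section~\ref{sec:hash} constructs the hash functions, Section~\ref{sec:reduction} gives the
reduction, and Section~\ref{sec:even} derives Theorems~\ref{thm:four} and~\ref{thm:two}.

\subsection{Separating Hash Functions}\label{sec:hash}

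The next lemma combines two standard devices: choosing a hash function bit by bit, as
in~\cite{AN96}, and doubling the weights of violated constraints, as in~\cite{Wel88}.

\begin{lemma}[Separating Hash Functions]\label{lem:hash}
Let $U$ be a set. Suppose we are given pairs $(C_i,D_i)$ of subsets of $U$ with
$C_i\cap D_i=\emptyset$ and $1\le|C_i|\le d$. Let $W=\sum_i(|C_i|+|D_i|)$, and assume
$|U|,W,d\le n^{\bigO(1)}$. In deterministic time $\tOh(|U|+W)$ we can compute
$r=\bigO(\log n)$ functions $f_1,\dots,f_r\colon U\to[\bigO(d)]$ with the following property.
For every $i$ and every $x\in D_i$, fewer than $r/k$ indices $j$ satisfy $f_j(x)\in f_j(C_i)$.
\end{lemma}
\begin{proof}
Call a pair $(i,x)$ with $x\in D_i$ a \emph{test}. A function $f$ \emph{fails} this test if
$f(x)\in f(C_i)$. We may assume that there is at least one test.

Suppose first that the tests have positive integer weights $w(i,x)\le n^{\bigO(1)}$ with sum
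$w$. We construct $f\colon U\to\{0,1\}^\beta$, where $\beta=\lceil\log(4kd)\rceil$, that fails
tests of total weight at most $w/(4k)$. Give each triple $(i,x,y)$ with $x\in D_i$ and
$y\in C_i$ the weight $w(i,x)$. These triples have total weight at most $dw$. We choose the bits
of $f$ in $\beta$ phases. A triple is \emph{alive} in a phase if $f(x)$ and $f(y)$ agree on the
bits chosen in all earlier phases.

In each phase we process the elements $u\in U$ one by one. Consider the alive triples $(i,x,y)$
in which $u$ is one of $x,y$ and the other element has already been processed. Choose the new
bit of $u$ so that the two new bits differ for at least half of these triples, by weight. Since
$x\ne y$, every alive triple is considered exactly once, so the phase at least halves the alive
weight. In the end, the triples with $f(x)=f(y)$ have weight at most $dw/2^\beta\le w/(4k)$.
Every failed test is part of such a triple, which gives the claimed bound.

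To implement phase $\ell$, keep a balanced search tree with keys $(i,s)$, where
$s\in\{0,1\}^\ell$. Under this key, store the number of processed $y\in C_i$ whose first $\ell$
bits are $s$, and the total weight $w(i,x)$ of the processed $x\in D_i$ whose first $\ell$ bits
are $s$. Absent keys stand for zeros. Comparing the two choices for $u$ and updating the tree
takes $\bigO(1)$ tree operations for each $i$ with $u\in C_i\cup D_i$. Hence $f$ is found in
time $\tOh(|U|+W)$.

Now start with unit weights and run $r=\lfloor2k\log W\rfloor+1$ rounds. In round $j$, compute
$f_j$ as above and double the weight of every test that it fails. All weights stay at most
$2^r=n^{\bigO(1)}$. The final total weight is at most
\[
W\Big(1+\frac1{4k}\Big)^r\le W\cdot2^{r/(2k)}<2^{r/k}.
\]
A test that is failed $r/k$ or more times would alone have weight at least $2^{r/k}$, so there
is no such test.
\end{proof}

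\subsection{Reducing the Dimension}\label{sec:reduction}

Let $d$ range over the $\bigO(\log n)$ values $h,2h,4h,\dots$ that are smaller than $2n$. Write
$V_{\le d}=\{v:|N[v]|\le d\}$. For each $d$ define
\[
V_1=\{v:|N[v]|\ge n/k\},\qquad
V_2=\begin{cases}V_{\le d}&\text{if }d=h,\\ V_{\le d}\setminus V_{\le d/2}&\text{otherwise,}\end{cases}
\qquad V_3=\dots=V_k=V_{\le d}.
\]
Since $\sum_v|N[v]|=hn$, we have $|V_1|\le kh$ and $|V_2|\le2hn/d$.

\begin{observation}\label{obs:classes}
Every dominating $k$-tuple, sorted by nonincreasing degree, lies in $V_1\times\dots\times V_k$
for some $d$.
\end{observation}
\begin{proof}
The largest of $k$ sets covering $V$ has size at least $n/k$, so $v_1\in V_1$. Take the smallest
$d$ with $|N[v_2]|\le d$. It exists because the largest value of $d$ is at least $n$.
\end{proof}

\begin{lemma}[$k$-Dominating Set to $k$-Fold Products]\label{lem:reduction}
For each $d$ we can deterministically construct $0$-$1$ matrices $A_1,\dots,A_k$, with row sets
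$V_1,\dots,V_k$ and $\tOh(d)$ common columns, whose $k$-fold product is zero exactly at the
dominating tuples. This takes time $\tOh(m)$ if $k=2$, and time $\tOh(n^2)$ if $k\ge3$.
\end{lemma}
\begin{proof}
We define a universe $U$, sets $B(v)\subseteq U$ for $v\in V_1$, and disjoint sets
$C(v),D(v)\subseteq U$ with $1\le|C(v)|\le\tOh(d)$ for $v\in V_{\le d}$. For every tuple in
$V_1\times\dots\times V_k$, they will satisfy:
\begin{enumerate}
\item[(a)] if the tuple is dominating, then $B(v_1)\subseteq C(v_2)\cup\dots\cup C(v_k)$;
\item[(b)] otherwise, $B(v_1)\cap D(v_2)\cap\dots\cap D(v_k)\neq\emptyset$.
\end{enumerate}
For $k\ge3$, take $U=V$, $C(v)=N[v]$ and $B(v)=D(v)=V\setminus N[v]$. Both properties are
immediate, and the sets have total size $\bigO(n^2)$.

For $k=2$, name the vertices by distinct binary strings of length $\lceil\log n\rceil$. Let $U$
consist of the $\bigO(n)$ binary strings of at most this length. Let $B(v)$ be the set of all
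prefixes of elements of $V\setminus N[v]$, and let $C(v)$ be the set of all prefixes of elements
of $N[v]$. Here prefixes include the empty string and the whole string. Let $D(v)$ consist of the
strings in $U\setminus C(v)$ that extend a string of $C(v)$ by one bit. Then
$|C(v)|=\bigO(|N[v]|\log n)$ and $|D(v)|\le2|C(v)|$. Since also $|V_1|\le2h$, all these sets can
be built in time $\tOh(hn)=\tOh(m)$. Property (a) holds because taking prefixes preserves
inclusion. For (b), let $w$ be an undominated vertex. The empty string is in $C(v_2)$, and $w$
is not. So the shortest prefix of $w$ outside $C(v_2)$ lies in $D(v_2)$. It also lies in
$B(v_1)$, since $w\notin N[v_1]$.

In both cases, apply Lemma~\ref{lem:hash} to the pairs $(C(v),D(v))$. The columns are the
$\tOh(d)$ pairs $(j,s)$, where $j\in[r]$ and $s$ is a possible hash value. Set
\[
A_1[v,(j,s)]=1\iff s\in f_j(B(v)),\qquad
A_i[v,(j,s)]=1\iff s\notin f_j(C(v))\quad(i\ge2).
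\]
For a dominating tuple, (a) gives $f_j(B(v_1))\subseteq\bigcup_{i\ge2}f_j(C(v_i))$ for all $j$,
so its entry in the product is zero. For any other tuple, take an element $x$ as in (b). For each
$i\ge2$, fewer than $r/k$ indices $j$ satisfy $f_j(x)\in f_j(C(v_i))$. Hence some $j$ satisfies
this for no $i\ge2$. The column $(j,f_j(x))$ then contributes $1$, so the entry is positive.

Writing down $A_1$ and $A_2$ takes time $\tOh(|V_1|n+|V_2|d)=\tOh(m)$. Each further matrix takes
time $\tOh(n^2)$.
\end{proof}

For a given $d$, define $e\in[0,1-\eta]$ by $n^{\eta+e}=\min\{d,n\}$. Up to polylogarithmic
factors, the sizes in Lemma~\ref{lem:reduction} are then bounded as follows:
\begin{equation}\label{eq:shape}
|V_1|\le n^{\eta},\qquad|V_2|\le n^{1-e},\qquad|V_3|,\dots,|V_k|\le n,\qquad
\text{at most }n^{\eta+e}\text{ columns.}
\end{equation}
The reduction takes time $\tOh(mn^{k-2})$ for every $k\ge2$. By Observation~\ref{obs:classes},
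it remains to compute $\bigO(\log n)$ products of shape~\eqref{eq:shape} and scan them for zeros.

\subsection{The Cases \texorpdfstring{\boldmath$k\ge4$ and $k=2$}{k>=4 and k=2}}\label{sec:even}

In these cases one matrix multiplication per product suffices.

\thmfour*
\begin{proof}
Form the matrix with entries $A_1[v_1,w]A_2[v_2,w]$, with rows $(v_1,v_2)$ and columns $w$.
Multiply it by the matrix with entries $\prod_{i\ge3}A_i[v_i,w]$, with rows $w$ and columns
$(v_3,\dots,v_k)$. The result is the $k$-fold product. By~\eqref{eq:shape} and
Observation~\ref{obs:shift}, the exponent is at most
\[
\omega(1+\eta-e,\ \eta+e,\ k-2)\le k-4+\omega(1+\eta,\eta,2).
\]
The inequality $\eta\le\frac{2(1+\eta)}{3+\eta}$ is equivalent to $(\eta+2)(\eta-1)\le0$, so it
holds. Theorem~\ref{thm:mm} therefore gives $\omega(1+\eta,\eta,2)=3+\eta$. The total time is
$n^{k-1+\eta+o(1)}=mn^{k-2+o(1)}$.
\end{proof}

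\thmtwo*
\begin{proof}
Here $\eta=\gamma-1\pm o(1)$, and the $2$-fold product is an ordinary matrix product. By
Observation~\ref{obs:shift}, its exponent is at most
$\omega(1-e,\eta+e,\eta)\le\omega(1,\eta,\eta)$. Convexity and $\omega\ge2$ give
\[
\omega(1,\eta,\eta)\le\eta\,\omega+(1-\eta)\,\omega(1,0,0)=\eta\,\omega+1-\eta\le(1+\eta)\,\omega/2.
\]
Finally, $\omega(1,\eta,\eta)\le1+\eta+\eta^2/4$. This is trivial for $\eta=0$, and follows from
Theorem~\ref{thm:mm} otherwise.
\end{proof}

For $k=3$, the same approach gives the exponent $\omega(1+\eta,\eta,1)$. By
Theorem~\ref{thm:mm}, this is $2+\eta$ as long as $\eta\le(\sqrt5-1)/2$. For $\eta=1$ it is just
the Eisenbrand--Grandoni bound. The next section improves on both facts.

\section{A Faster Algorithm for 3-Dominating Set}

We collect two known tools in Section~\ref{sec:tools} and give the triple product algorithm in
Section~\ref{sec:triple}. In Section~\ref{sec:analysis} we choose its parameters and prove
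Theorems~\ref{thm:triple} and~\ref{thm:three}.

\subsection{Triangles and Two-Ball Decoding}\label{sec:tools}

\begin{lemma}[Ruzsa and Szemer\'edi~\cite{RS78}]\label{lem:rs}
For $L\ge3$, we can construct in deterministic time $L^{2+o(1)}$ a set $\cT\subseteq[L]^3$ of
size $L^{2-o(1)}$ such that:
\begin{enumerate}
\item[(i)] a triple in $\cT$ is determined by any two of its coordinates;
\item[(ii)] if $\cT$ contains triples of the forms $(i,j,*)$, $(i,*,p)$ and $(*,j,p)$, then
$(i,j,p)\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L'=\lfloor L/3\rfloor$. Behrend's construction~\cite{Beh46} gives a set $S\subseteq[L']$ of
size $L^{1-o(1)}$ without nontrivial three-term arithmetic progressions. It selects the most
frequent Euclidean norm among at most $L$ digit vectors, and so runs in time $L^{1+o(1)}$. Let
$\cT=\{(i,i+s,i+2s):i\in[L'],\,s\in S\}$. Property (i) is clear. In (ii) we have $i\in[L']$, and
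the numbers $j-i$, $(p-i)/2$, $p-j$ form an arithmetic progression in $S$. Hence they are equal.
\end{proof}

Let $N$ be a positive multiple of $8$ and let $K=N/4$, which is even. We identify the group
$\Gamma=\F_2^N$ with the subsets of $[N]$, so that addition is symmetric difference. Let
$g_1,\dots,g_L$ be the $L=\binom NK$ subsets of size $K$. Let $\cR$ be the family of subsets of
size at most $K/2$. For $p\in[L]$ and $R\in\cR$, put
\[
\mu_0(p,R)=\begin{cases}(-1)^{|R|}&\text{if }R\subseteq g_p,\\0&\text{otherwise,}\end{cases}
\qquad
\mu_1(p,R)=\begin{cases}\mu_0(p,R)&\text{if }|R|<K/2,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Two-Ball Decoding, cf.~\cite{HR26}]\label{lem:decode}
For $z\in\mathbb Z^L$ and $\xi\in\Gamma$, let $\hat z(\xi)=\sum_{q\in[L]}(-1)^{|\xi\cap g_q|}z_q$.
Then for all $\xi\in\Gamma$ and $p\in[L]$,
\[
2^K(-1)^{|\xi\cap g_p|}\,z_p=\sum_{R\in\cR}\mu_0(p,R)\,\hat z(\xi+R)
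+\sum_{R\in\cR}\mu_1(p,R)\,\hat z(\xi+g_p+R).
\]
\end{lemma}
\begin{proof}
Summing over all subsets $R$ of $g_p$, we get
\[
\sum_{R\subseteq g_p}(-1)^{|R|}\hat z(\xi+R)
=\sum_q(-1)^{|\xi\cap g_q|}z_q\sum_{R\subseteq g_p}(-1)^{|R\setminus g_q|}.
\]
The inner sum is $2^K$ if $g_p\subseteq g_q$, that is, if $q=p$. Otherwise it is zero. So the
expression equals $2^K(-1)^{|\xi\cap g_p|}z_p$. On the left, the terms with $|R|\le K/2$ form
the first sum of the lemma. For $|R|>K/2$, write $R=g_p+R'$ with $R'=g_p\setminus R$. Then
$|R'|<K/2$, and $(-1)^{|R'|}=(-1)^{|R|}$ because $K$ is even. These terms form the second sum.
\end{proof}

The saving comes from $\cR$ being polynomially smaller than $L$. Let $H$ be the binary entropy
function, so that $H(\frac14)=2-\frac34\log3=0.8112781\ldots$ and
$H(\frac18)=3-\frac78\log7=0.5435644\ldots$. We define
\begin{equation}\label{eq:constants}
\sigma=\frac1{H(1/4)}\in(1.23262,\,1.23263),\qquad
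\rho=\frac{H(1/8)}{H(1/4)}\in(0.67,\,0.67002).
\end{equation}
The standard entropy estimates give $2^{N/\sigma}/(N+1)\le L\le2^{N/\sigma}$ and
$|\cR|\le2^{\rho N/\sigma}$.

\subsection{The Triple Product Algorithm}\label{sec:triple}

\begin{proposition}[Rectangular Triple Products]\label{prop:triple}
Let $a,b,c,t,\lambda\ge0$ be bounded, with $\sigma\lambda\le a$ and $2\lambda\le t$. Let $X,Y,Z$
be matrices of $\bigO(\log n)$-bit integers with $\tOh(n^a)$, $\tOh(n^b)$ and $\tOh(n^c)$ rows,
respectively, and $\tOh(n^t)$ common columns. Their triple product can be computed
deterministically in time $n^{\max\{E_1,E_2,E_3,E_4\}+o(1)}$, where
\begin{align*}
E_1&=\sigma\lambda+t-2\lambda+\omega(a-\sigma\lambda+\lambda,\ \lambda,\ b+\rho\lambda),\\
E_2&=\sigma\lambda+\omega(a-\sigma\lambda+b,\ t-\lambda+\rho\lambda,\ c),\\
E_3&=\sigma\lambda+t-2\lambda+\omega(a-\sigma\lambda+\lambda,\ \lambda,\ c+\rho\lambda),\\
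E_4&=\sigma\lambda+\omega(a-\sigma\lambda+c,\ t-\lambda+\rho\lambda,\ b).
\end{align*}
\end{proposition}
\begin{proof}
Let $N$ be the smallest multiple of $8$ larger than $\sigma\lambda\log n$. Take $K$, $\Gamma$,
$L$, $\cR$ and $\cT$ as in Section~\ref{sec:tools}. After padding with zeros, we index the rows
of $X$ by pairs $(\xi,x)$ with $\xi\in\Gamma$, and the columns by pairs $(u,\tau)$ with
$\tau\in\cT$. The rows of $Y$ and $Z$ are indexed by $y$ and $z$. Up to factors $n^{o(1)}$, the
indices take at most the following numbers of values.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$\xi,\zeta,g\in\Gamma$ & $i,j,p\in[L]$ & $R\in\cR$ & $x$ & $y$ & $z$ & $u$\\
\midrule
$n^{\sigma\lambda}$ & $n^{\lambda}$ & $n^{\rho\lambda}$ & $n^{a-\sigma\lambda}$ & $n^b$ & $n^c$
& $n^{t-2\lambda}$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Rearranging the input.}
For $\tau=(i,j,p)\in\cT$ and $\zeta\in\Gamma$, set
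\begin{align*}
X'_{x,u}(\zeta;i,j)&=(-1)^{|(\zeta+g_p)\cap g_p|}\;X[(\zeta+g_p,x),(u,\tau)],\\
Y'_{y,u}(i,p)&=Y[y,(u,\tau)],\\
Z'_{z,u}(j,p)&=Z[z,(u,\tau)].
\end{align*}
This is well defined by Lemma~\ref{lem:rs}(i). All entries of $X',Y',Z'$ not assigned in this
way are zero. The triple product $P$ satisfies
\begin{equation}\label{eq:triangle}
P[(\xi,x),y,z]=\sum_u\sum_{i,j,p\in[L]}
X'_{x,u}(\xi+g_p;i,j)\;Y'_{y,u}(i,p)\;(-1)^{|\xi\cap g_p|}Z'_{z,u}(j,p).
\end{equation}
Indeed, by Lemma~\ref{lem:rs}(ii), a summand vanishes unless $\tau=(i,j,p)\in\cT$. In that case
the two shifts by $g_p$ cancel, and so do the two signs. The summand then equals
$X[(\xi,x),(u,\tau)]\,Y[y,(u,\tau)]\,Z[z,(u,\tau)]$.

\emph{Splitting the sum.}
For $\xi,g\in\Gamma$ and $\nu\in\{0,1\}$, define
\[
\hat Z_{z,u}(\xi;j)=\sum_{q\in[L]}(-1)^{|\xi\cap g_q|}Z'_{z,u}(j,q),\qquad
Y^{\nu}_{y,u}(g;i,R)=\begin{cases}\mu_\nu(p,R)\,Y'_{y,u}(i,p)&\text{if }g=g_p,\\
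0&\text{if }|g|\ne K.\end{cases}
\]
In every summand of~\eqref{eq:triangle}, apply Lemma~\ref{lem:decode} to the vector
$Z'_{z,u}(j,\cdot)$. This gives $2^KP=P_0+P_1$, where
\begin{align*}
P_0[(\xi,x),y,z]&=\sum_{u,i,j,R}\ \sum_{g\in\Gamma}
X'_{x,u}(\xi+g;i,j)\;Y^0_{y,u}(g;i,R)\;\hat Z_{z,u}(\xi+R;j),\\
P_1[(\xi,x),y,z]&=\sum_{u,i,j,R}\ \sum_{g\in\Gamma}
X'_{x,u}(\xi+g;i,j)\;Y^1_{y,u}(g;i,R)\;\hat Z_{z,u}(\xi+g+R;j).
\end{align*}

\emph{Evaluating the two parts.}
We use the Walsh--Hadamard transform on $\Gamma$. The transform and its inverse take
$\bigO(N2^N)$ arithmetic operations. It turns a convolution $\sum_gf(\xi+g)f'(g)$ into a
pointwise product, with one multiplication for each of the $|\Gamma|$ frequencies. The array
$\hat Z$ is obtained by one transform for each $(z,u,j)$. Steps 1 and 2 compute $P_0$ by
multiplying with $Z$ last. Steps 3 and 4 compute $P_1$ by multiplying with $Y$ last.
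\begin{enumerate}
\item Compute
\[
F_{x,y,u}(\xi;j,R)=\sum_i\sum_gX'_{x,u}(\xi+g;i,j)\;Y^0_{y,u}(g;i,R).
\]
To do so, transform $X'$ and $Y^0$ in their $\Gamma$-arguments. For each frequency and each $u$,
the transform of $F$ is a matrix product with row index $(x,j)$, inner index $i$ and column
index $(y,R)$. Compute these products and transform back. The exponent is $E_1$.

\item Compute
\[
P_0[(\xi,x),y,z]=\sum_{u,j,R}F_{x,y,u}(\xi;j,R)\;\hat Z_{z,u}(\xi+R;j).
\]
For each $\xi$, this is a matrix product with row index $(x,y)$, inner index $(u,j,R)$ and
column index $z$. The exponent is $E_2$.

\item Compute
\[
Q_{x,z,u}(\zeta;i,R)=\sum_jX'_{x,u}(\zeta;i,j)\;\hat Z_{z,u}(\zeta+R;j).
\]
For each $\zeta$ and each $u$, this is a matrix product with row index $(x,i)$, inner index $j$
and column index $(z,R)$. The exponent is $E_3$.

\item Compute
\[
P_1[(\xi,x),y,z]=\sum_{u,i,R}\sum_gQ_{x,z,u}(\xi+g;i,R)\;Y^1_{y,u}(g;i,R).
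\]
To do so, transform $Q$ and $Y^1$. For each frequency, the transform of $P_1$ is a matrix
product with row index $(x,z)$, inner index $(u,i,R)$ and column index $y$. Compute these
products and transform back. The exponent is $E_4$.
\end{enumerate}
Finally, output $2^{-K}(P_0+P_1)$.

Every array above is at most as large as the total input or output of the matrix products in one
of the four steps. So building, rearranging and transforming the arrays stays within the stated
time, and the same holds for constructing $\cT$. Since $N=\bigO(\log n)$, all numbers are
integers of $\bigO(\log n)$ bits. The divisions by $2^N$ and $2^K$ are exact.
\end{proof}

\subsection{Running Time Analysis}\label{sec:analysis}

Put $\alpha=1-\sigma/2$ and $\theta=(1+\rho)/2$. By~\eqref{eq:constants},
\[
0.38368<\alpha<0.38369,\qquad0.835<\theta<0.83501.
\]
For $\eta\in[0,1]$, define
\[
\varphi(\eta)=(1-\alpha)\eta+\omega(1+\alpha\eta,\ \theta\eta,\ 1).
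\]
Note that $\varphi(\eta)\ge2+\eta$. We first show that this exponent covers all degree classes,
and then we evaluate it.

\begin{lemma}\label{lem:classes}
Let $0\le\eta\le1$ and $0\le e\le1-\eta$. Consider matrices of $\bigO(\log n)$-bit integers with
$\tOh(n^\eta)$, $\tOh(n^{1-e})$ and $\tOh(n)$ rows and $\tOh(n^{\eta+e})$ common columns. Their
triple product can be computed deterministically in time $n^{\varphi(\eta)+o(1)}$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:triple} with $a=\eta$, $b=1-e$, $c=1$, $t=\eta+e$ and
$\lambda=\eta/2$. This is allowed since $\sigma<2$. We have $\sigma\lambda=(1-\alpha)\eta$ and
$t-\lambda+\rho\lambda=\theta\eta+e$. Hence
\begin{align*}
E_2&=(1-\alpha)\eta+\omega(1+\alpha\eta-e,\ \theta\eta+e,\ 1),\\
E_4&=(1-\alpha)\eta+\omega(1+\alpha\eta,\ \theta\eta+e,\ 1-e).
\end{align*}
As $e\le1-\eta\le1-\theta\eta$, Observation~\ref{obs:shift} and symmetry bound both by
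$\varphi(\eta)$.

Since $b\le c$, we have $E_1\le E_3$. The matrix product in $E_3$ has inner exponent $\eta/2$.
Its outer exponents are
\[
a'=(\alpha+\tfrac12)\eta\ge0.88\,\eta,\qquad c'=1+\rho\eta/2\ge1.33\,\eta.
\]
Because $1/0.88+1/1.33<2$, we get $\eta/2\le a'c'/(a'+c')$. So $\omega(a',\eta/2,c')=a'+c'$ by
Theorem~\ref{thm:mm}, or trivially if $\eta=0$. Therefore
\[
E_3=(1-\alpha)\eta+e+a'+c'=1+(\eta+e)+\theta\eta\le2+\eta\le\varphi(\eta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phi}
We have $\varphi(1)<3.08$. For all $\eta\in[0,1]$,
\[
\varphi(\eta)\le2+\eta+0.24\cdot\max\{0,\ \eta-\tfrac23\}.
\]
\end{lemma}
\begin{proof}
The function $\varphi$ is convex, and the claimed bound is linear on $[0,\frac23]$ and on
$[\frac23,1]$. So it suffices to check three points.
\begin{itemize}
\item $\eta=0$: Here $\varphi(0)=\omega(1,0,1)=2$.
\item $\eta=\frac23$: Let $a=1+\frac23\alpha>1.25578$. Then
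$\frac{a}{a+1}>0.55669>\frac23\cdot0.83501>\frac23\theta$. The first case of
Theorem~\ref{thm:mm} gives $\omega(a,\frac23\theta,1)=a+1$. Hence $\varphi(\frac23)=2+\frac23$.
\item $\eta=1$: Let $a=1+\alpha$. Then $0<\theta(a+1)-a<0.607$ and $4a\theta>4.62$. The second
case of Theorem~\ref{thm:mm} gives
\[
\varphi(1)\le3+\frac{(\theta(a+1)-a)^2}{4a\theta}<3+\frac{0.607^2}{4.62}<3.0798.\qedhere
\]
\end{itemize}
\end{proof}

\thmtriple*
\begin{proof}
Apply Lemma~\ref{lem:classes} with $\eta=1$ and $e=0$, and use $\varphi(1)<3.08$.
\end{proof}

\thmthree*
\begin{proof}
By Section~\ref{sec:reduction}, it suffices to compute $\bigO(\log n)$ triple products of
shape~\eqref{eq:shape}. By Lemma~\ref{lem:classes}, the total time is $n^{\varphi(\eta)+o(1)}$.
Recall that $m=\Theta(n^{1+\eta})$. By Lemma~\ref{lem:phi}, the time is $mn^{1+o(1)}$ for
$\eta\le\frac23$. For $\eta\ge\frac23$ it is at most
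\[
mn^{1+o(1)}\cdot\big(m/n^{5/3}\big)^{0.24}=m^{1.24}n^{0.6+o(1)}.
\]
Finally, $\varphi$ is nondecreasing, so $\varphi(\eta)\le\varphi(1)<3.08$ at every density.
\end{proof}

\end{document}
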